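\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathcal B}
\newcommand{\Cv}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\s}{\mathfrak s}
\newcommand{\e}{\mathfrak e}
\newcommand{\kk}{\mathfrak k}

\title{Real del Pezzo Surfaces and Borcherds Superalgebras\\ in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henry-Labord\`ere, Julia and Paulot matched the supergravities of the Magic triangle and square with singular real del Pezzo surfaces, by comparing rational divisors with the roots of low degree of a Borcherds superalgebra. We extend this correspondence to all del Pezzo surfaces with Du Val singularities, to all degrees and to all real structures.

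Each surface $X$ defines a Borcherds superalgebra $B(X)$ graded by its Picard group. We prove that the roots of positive degree are the classes of irreducible curves, of any genus, that avoid the singular points. The only curve classes that fail to be roots come from surfaces of Picard number one, and apart from plane curves of degree at least three they are finite in number.

Every real structure of $X$ lifts to $B(X)$. A parity condition on intersection numbers is necessary and sufficient for a lift to be described by a Satake diagram. It holds for the Magic triangle and square, and it is strictly stronger than the normality condition used before.
\end{abstract}

\section{Introduction}

Much of what is known about M-theory comes from its duality symmetries. The form potentials of a supergravity and their duals are governed by a Lie superalgebra graded by the form degree \cite{cjlp}, and the branes that couple to them are labelled by rational curves on a del Pezzo surface \cite{inv}. Henry-Labord\`ere, Julia and Paulot joined these facts in a Borcherds superalgebra whose root lattice is the Picard group \cite{pbl}. In \cite{real} they passed to real surfaces with a singular point, which they matched one by one with the non-split theories of the Magic triangle and square.

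That correspondence has three limitations. It concerns a list of surfaces. It compares roots with divisors in the degrees of the physical fields, where one meets only rational classes and the anticanonical class. Finally, it requires the real structure to be normal in the sense of Araki, without proving that a real form then exists.

The algebraic side has developed since. For maximal supergravity the superalgebras have been derived from $E_{11}$ \cite{hjl} and embedded in one another \cite{kp}. Their multiplicities can be computed degree by degree from Koszul duality \cite{cp}, and in dimension at least six the whole hierarchy has recently been obtained from superspace \cite{gss}. These works do not identify the roots with curves. On the geometric side, real structures are classified in \cite{wall,lub}. The closest result to ours that we know is that of King \cite{king}, who identifies the weights of the form fields with smooth rational curves. It applies to smooth complex surfaces and to degrees below $K^2$.

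We shall remove the three limitations. The main statement is that a root is the class of an irreducible curve, whatever its genus, and that the converse holds with few exceptions. This also corrects the working assumption of \cite{pbl,real} that every class of virtual genus zero and nonnegative degree is a root: on the surface of type IIA the class $3H+E_1$ is not.

Section 2 defines the superalgebra of a surface and states the correspondence. Section 3 develops the algebraic tools, and section 4 gives the proof. Real forms are treated in section 5, and the Magic triangle and square in section 6. The conclusion says what remains open, and the appendix deals with the multiples of a single class.

\section{Del Pezzo surfaces and superalgebras}

\subsection{Curves and the Picard lattice}

Let $L$ be the lattice with orthogonal basis $H,E_1,\dots,E_8$, where $H^2=1$ and $E_i^2=-1$, and let $K=-3H+\sum E_i$. A class $D$ has {\it degree} $|D|=-K.D$ and {\it genus} $g(D)=1+(D^2-|D|)/2$. Put
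\[
\alpha_0=H-E_1-E_2-E_3,\qquad \alpha_i=E_i-E_{i+1}\quad(1\le i\le7),\qquad \alpha_8=E_8 .
\]
Then $\alpha_0,\dots,\alpha_7$ are simple roots of the Lie algebra $\e_8$. Its Weyl group $W$ is the group of isometries of $L$ that fix $K$. The basis dual to the $\alpha_i$ is
\[
\omega_0=H,\qquad \omega_1=H-E_1,\qquad \omega_2=2H-E_1-E_2,\qquad \omega_n=\kappa_n\quad(3\le n\le8),
\]
where $\kappa_n=3H-E_1-\dots-E_n$. We also need the sublattices
\[
L_n=\langle H,E_1,\dots,E_n\rangle,\qquad L_Q=\langle\omega_1,\alpha_1\rangle .
\]
They are the Picard lattices of the plane blown up in $n$ points and of the quadric, with anticanonical classes $\kappa_n$ and $2\omega_2$. For $n\ge3$, the roots $\alpha_0,\dots,\alpha_{n-1}$ define the subalgebra $\e_n$.

A class is {\it exceptional} if $E^2=-1$ and $|E|=1$. These classes form one $W$-orbit. A class is {\it nef} if it meets all of them nonnegatively. Every nef class is $W$-conjugate to some $\sum c_i\omega_i$ with $c_i\ge0$, and two nef classes meet nonnegatively. Let $\Cv$ consist of the exceptional classes and the nonzero nef classes, leaving out the conjugates of $k\omega_1$ for $k\ge2$.

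Now let $X$ be a complex del Pezzo surface with at worst Du Val singularities, and let $\tilde X$ be its minimal resolution. Blowing up $K_X^2-1$ general points of $\tilde X$ gives a weak del Pezzo surface $Y$ of degree one with the same $(-2)$-curves. We identify $\Pic Y$ with $L$. This identification is unique up to $W$, and it can be chosen so that $\Pic\tilde X$ is $L_n$ or $L_Q$. The group $\Pic X$ is the orthogonal complement of the $(-2)$-curves in $\Pic\tilde X$.

\begin{lemma}\label{curves}
A class $D\in\Pic X$ is that of an irreducible curve in the smooth locus of $X$ if and only if $D\in\Cv$. In particular $g\ge0$ on $\Cv$.
\end{lemma}

\begin{proof}
We use three standard facts about $Y$ \cite{dem,dol}.
\begin{itemize}
\item Its irreducible curves of negative square are $(-1)$- and $(-2)$-curves, and they generate the cone of curves.
\item Reflections in the $(-2)$-curves carry every exceptional class to the class of a $(-1)$-curve.
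\item A nonzero nef divisor class has an irreducible member if and only if it is not a proper multiple of a conic class, that is, of a conjugate of $\omega_1$.
\end{itemize}
The class $D$ is fixed by these reflections. So it is exceptional exactly when it is a $(-1)$-curve, and it is nef in our sense exactly when it is nef on $Y$. An irreducible curve of $Y$ with class in $\Pic X$ is disjoint from the curves contracted by $Y\to X$. For the last assertion, take $X$ smooth of degree one.
\end{proof}

\subsection{The superalgebra of a surface}

We give $L$ the $W$-invariant form
\begin{equation}\label{form}
(A,B)=-A.B-|A||B| .
\end{equation}
Exceptional classes are null for this form, as prescribed in \cite{pbl}. Let $\B$ be the Borcherds superalgebra with Cartan matrix $a_{ij}=(\alpha_i,\alpha_j)$, $0\le i,j\le8$, where the parity of a root is that of its degree. It is the superalgebra of maximal supergravity in three dimensions. Its part of degree zero is $\e_8\oplus\CC$, and every graded part is a finite-dimensional $\e_8$-module. Hence $W$ permutes the root spaces $\B_D$.

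We recall what we need from the general theory \cite{bor,ray}. The positive part of a Borcherds superalgebra of this kind is presented by the Serre relations
\[
(\operatorname{ad}e_i)^{1-a_{ij}}e_j=0\quad(a_{ii}=2,\ i\ne j),\qquad [e_i,e_j]=0\quad(a_{ij}=0).
\]
The superalgebra has an invariant form that pairs opposite root spaces nondegenerately, and it has a Casimir operator.

Write $h_A$ for the Cartan element that acts on $\B_D$ by $(A,D)$. Let $*$ be the antilinear map that exchanges $e_i$ and $f_i$, fixes $h_A$, and satisfies $[x,y]^*=[y^*,x^*]$. The equation $[x,y^*]=\langle x,y\rangle h_D$ defines a nondegenerate Hermitian form on $\B_D$. Different root spaces are taken to be orthogonal. Invariance and supersymmetry of the invariant form give
\begin{equation}\label{adj}
\langle[a,x],y\rangle=(-1)^{|a|}\langle x,[a^*,y]\rangle,\qquad \langle x^*,x^*\rangle=(-1)^{|x|}\langle x,x\rangle .
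\end{equation}

By a {\it root subalgebra} we mean a subalgebra of $\e_8$ generated by pairs of opposite root vectors. The $(-2)$-curves of $Y$ generate one, which we call $\s$. We define
\begin{equation}
B(X)=\operatorname{span}\{h_A: A\in\Pic X\}\ \oplus\bigoplus_{0\ne D\in\Pic X}\B_D^{\,\s},
\end{equation}
where the superscript denotes the invariants. This is a subalgebra stable under $*$, and up to isomorphism it depends only on $X$. Its roots of degree zero are the classes of $\Pic X$ with $D^2=-2$ and $K.D=0$, that is, the roots of the U-duality algebra. The idea of describing the truncated theories by centralizers comes from \cite{real,keu}.

\begin{theorem}\label{main}
Let $X$ be a del Pezzo surface with at worst Du Val singularities.
\begin{enumerate}
\item[(i)] $B(X)$ is a Borcherds superalgebra. Its simple roots may be linearly dependent in $\Pic X$ and need not be finite in number.
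\item[(ii)] Every root of positive degree is the class of an irreducible curve in the smooth locus of $X$. Every such curve class of genus zero has multiplicity one, and $-K_X$ has multiplicity $\rk\Pic X-1$.
\item[(iii)] Conversely, the class of an irreducible curve in the smooth locus is a root, with the following exceptions. They are the pull-backs, by birational morphisms onto Du Val del Pezzo surfaces $X'$ of Picard number one, of
\begin{itemize}
\item the plane curves of degree at least three, if $X'=\PP^2$;
\item the class $-K_{X'}$, if $X'$ is the quadric cone;
\item the class $-K_{X'}$ and at most finitely many of its multiples, if $K_{X'}^2\le6$.
\end{itemize}
\end{enumerate}
\end{theorem}

For smooth $X$ only the first exception occurs. It expresses the fact that the hierarchy of eleven-dimensional supergravity stops at the six-form.

\section{Superalgebras}

\subsection{Blowing down}

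The following argument runs along the chain of odd reflections of \cite{kp}. Part (b) shows that for smooth $X$ our $B(X)$ is the superalgebra of that paper.

\begin{lemma}\label{down}
(a) A root $D$ of $\B$ of positive degree satisfies $D.E\ge0$ for every exceptional class $E\ne D$.

(b) The positive root spaces with classes in $L_n$ or $L_Q$ are generated by one nonzero vector in each of the following classes:
\[
\begin{array}{c|c|c|c|c}
L_n\ (n\ge3)&L_2&L_1&L_0&L_Q\\ \hline
\alpha_0,\dots,\alpha_{n-1},\ E_n&\ H-E_1-E_2,\ \alpha_1,\ E_2\ &\ \omega_1,\ E_1\ &\ H\ &\ \alpha_1,\ \omega_1
\end{array}
\]

(c) The roots of positive degree lie in $\Cv$, and $kH$ is not a root for $k\ge3$.
\end{lemma}

\begin{proof}
Let $E$ be exceptional. Suppose that a subalgebra $\mathfrak n$ is generated by $e\in\B_E$ and by vectors $x_j\in\B_{D_j}$ with $D_j.E\ge0$. Suppose also that $[e,e]=0$, and that $[e,x_j]=0$ when $D_j.E=0$. The subalgebra $\mathfrak n'$ generated by the $x_j$ and the $[e,x_j]$ is stable under $\operatorname{ad}e$, so $\mathfrak n=\CC e+\mathfrak n'$. All classes of $\mathfrak n'$ meet $E$ nonnegatively. The part orthogonal to $E$ is generated by the $x_j$ with $D_j.E=0$ and the $[e,x_j]$ with $D_j.E=1$.

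Apply this to the positive part of $\B$ with $E=E_8$. Together with $W$-invariance it gives (a).

By (a), neither $2E$ nor $D_j+E$ with $D_j.E=0$ is a root. We may therefore repeat the argument with $E_7,\dots,E_1$, or with $H-E_1-E_2$ to pass from $L_2$ to $L_Q$. This gives the table. At each stage the generating classes are linearly independent, so $D_j-E$ is not a root. Hence
\[
[e^*,[e,x_j]]=\langle e,e\rangle(E,D_j)\,x_j,
\]
which is nonzero when $D_j.E=1$. The new generators are thus nonzero.

Finally, the classes $k\omega_1$ are generated by one even vector and the classes $kH$ by one odd vector. With (a) this gives (c).
\end{proof}

We shall often use one consequence of (a): the root vectors of $E_i-E_j$ with $i,j>n$ annihilate $\B_D$ whenever $D\in L_n$ has positive degree.

\subsection{Positivity}

We adapt the proof of Theorem 11.7 of \cite{kac} to the odd root.

\begin{lemma}\label{pos}
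The form $\langle\ ,\ \rangle$ is positive definite on every positive root space of $\B$.
\end{lemma}

\begin{proof}
We use induction on the height, the case of simple roots being clear. Define $\rho$ by $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$ and put $c(D)=2(\rho,D)-(D,D)$. Then $c(D)>0$ for every positive root that is not simple. In degree zero this is clear. In positive degree we have $(\rho,D)>0$, and $(D,D)\le0$ by Lemma \ref{down}.

The Casimir operator vanishes on the Verma module of lowest weight zero, which is the enveloping algebra of the positive part. On vectors of weight $D$ it acts as $-c(D)+2\sum(-1)^{|u|}uu'$, where $u$ and $u'$ run over dual bases of the positive and negative root spaces. Apply it to $x\in\B_D$. Only roots of smaller height contribute, and for those we may take orthonormal bases. With (\ref{adj}) we find
\[
c(D)\,x=2\sum_{u,w}\langle x,[u,w]\rangle\,uw=\sum_{u,w}\langle x,[u,w]\rangle\,[u,w].
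\]
Thus $c(D)\langle x,x\rangle=\sum|\langle x,[u,w]\rangle|^2$. The brackets $[u,w]$ span $\B_D$ and the form is nondegenerate, so this is positive for $x\ne0$.
\end{proof}

For a root vector $x$, put $\hat x=x$ if $x$ is even and $\hat x=[x,x]$ if $x$ is odd.

\begin{lemma}\label{bracket}
Let $x,y$ be nonzero root vectors with nef classes. Then $\hat x\ne0$, and $[x,y]\ne0$ unless $\hat x$ and $\hat y$ are proportional. In particular $[x,y]\ne0$ if the two classes are not proportional.
\end{lemma}

\begin{proof}
Let $A,B$ be the classes. By (\ref{form}), both $(A,A)$ and $(A,B)$ are negative. For odd $x$ we have $[x^*,[x,x]]=2(A,A)\|x\|^2x\ne0$, so $\hat x\ne0$.

If $[x,y]=0$ then $[\hat x,\hat y]=0$ by the Jacobi identity. We may therefore assume that $x,y$ are even and not proportional. If $A=B$ we may also assume that they are orthogonal, so that $[x^*,y]=0$. Now (\ref{adj}) gives
\[
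\|[x,y]\|^2=-(A,B)\|x\|^2\|y\|^2+\langle[x^*,y],[x^*,y]\rangle .
\]
The form is positive on even root spaces of either sign, so the right side is positive.
\end{proof}

\subsection{Free subalgebras}

The next lemma follows ideas of Borcherds \cite{bor} and Jurisich \cite{jur}.

\begin{lemma}\label{free}
Let $x_j\in\B_{D_j}$ be orthonormal positive root vectors with $[x_i^*,x_j]=0$ for $i\ne j$.

(a) They generate the positive part of the Borcherds superalgebra with Cartan matrix $(D_i,D_j)$.

(b) Suppose that they have positive degrees and are lowest weight vectors of modules $U_j$ over a root subalgebra $\kk$ defined by some of the $\alpha_i$, $i\le7$. Then the $U_j$ generate the free Lie superalgebra on $\bigoplus U_j$, subject only to the $\kk$-modules of relations generated by $[x_j,x_j]=0$ for exceptional $D_j$.
\end{lemma}

\begin{proof}
(a) For $i\ne j$, equation (\ref{adj}) gives $\|[x_i,x_j]\|^2=-(D_i,D_j)$. So $(D_i,D_j)\le0$, and the bracket vanishes in case of equality. The norm $(D_i,D_i)$ is $2$ in degree zero. In positive degree it is negative, unless $D_i$ is exceptional, in which case it is zero and $[x_i,x_i]=0$. The remaining Serre relations follow from $\mathfrak{sl}_2$ theory.

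The positive part of the abstract superalgebra therefore maps onto our subalgebra. This map preserves the Hermitian forms, because on both sides they are computed recursively from (\ref{adj}) and the brackets $[x_i^*,x_j]$. The abstract form is nondegenerate, so the map is injective.

(b) Apply (a) to the $x_j$ together with the generators $e_i$ of $\kk$. By Lemma \ref{down}(a), $(D_i,D_j)<0$ for two different vectors of positive degree. The only Serre relations are then those of $\kk$, those that define the modules $U_j$, and the stated ones.
\end{proof}

\section{Proof of the correspondence}

\subsection{Rational and anticanonical classes}

\begin{lemma}\label{low}
(a) If $D\in\Cv$ has genus zero, then $\dim\B_D=1$, and $\B_D$ is annihilated by the root vectors of all roots of $\e_8$ orthogonal to $D$.

(b) Let $\Lambda$ be $L_n$ or $L_Q$, with anticanonical class $\kappa$. If the roots of a root subalgebra $\s$ lie in $\Lambda$, then $\dim\B_\kappa^{\,\s}=\rk\Lambda-1-\rk\s$.
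\end{lemma}

\begin{proof}
(a) Exceptional classes are conjugate to a simple root. For nef classes we use $g(A+B)=g(A)+g(B)+A.B-1$. The classes $\omega_n$ ($n\ge3$), $3\omega_0$, $2\omega_2$, $\omega_0+\omega_2$ and $2\omega_0+\omega_1$ have genus one, and adding further $\omega_i$ to them does not lower the genus. So $D$ is conjugate to $\omega_1$, to $2\omega_0$, or to one of
\[
\omega_0+k\omega_1=E_1+(k+1)\omega_1,\qquad \omega_2+k\omega_1=\alpha_1+(k+2)\omega_1\qquad(k\ge0).
\]
By Lemma \ref{down}(b) each has multiplicity at most one, and $\omega_0,\omega_1$ are roots. Since $\omega_2=(H-E_1)+(H-E_2)$, Lemma \ref{bracket} shows that all of them are roots. If $\gamma$ is a root of $\e_8$ orthogonal to $D$, then $g(D+\gamma)=-1$, so $D+\gamma$ is not a root.

(b) The part of degree one of $\B$ is the adjoint module of $\e_8$, so $\dim\B_{\kappa_8}=8$. For $n\le7$ let $E=E_{n+1}$, and let $e\in\B_E$ be a unit vector. The operator $\operatorname{ad}e$ has square zero. On $\B_{\kappa_n+kE}$ its anticommutator with $\operatorname{ad}e^*$ is $(E,\kappa_n)\ne0$, so it is exact. As $\kappa_n-3E$ and $\kappa_n+E$ are not roots, we get an exact sequence
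\[
0\to\B_{\kappa_n-2E}\to\B_{\kappa_{n+1}}\to\B_{\kappa_n}\to0 .
\]
The first term has dimension one: its class is that of nodal cubics for $n\le6$, and a root of $\e_8$ for $n=7$. Hence $\dim\B_{\kappa_n}=n$.

For $L_Q$, Lemmas \ref{down} and \ref{free} show that the part of positive degree is the free Lie algebra on two vectors of classes $H-E_1$ and $H-E_2$. So $\dim\B_{2\omega_2}=1$. This proves (b) for $\s=0$.

Let $v\ne0$ be a class of degree zero in $\Lambda$. Then $\kappa+v$ has negative genus unless $v$ is a root. If $v$ is a root, $\kappa+v$ is conjugate to a class of nodal cubics, to $2\omega_0$ or to $\omega_2+2\omega_1$, so it has multiplicity one. The sum of the $\B_{\kappa+v}$ over the root lattice of $\s$ is therefore the adjoint module of $\s$ plus a trivial module. The formula follows.
\end{proof}

For $n\ge3$ the last argument shows that
\[
V_n=\bigoplus_{v\in L_n,\ |v|=0}\B_{\omega_n+v}
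\]
is the adjoint module of $\e_n$. By Lemma \ref{free} it generates a free Lie superalgebra if $n\le7$. (For $n=3$ it has two lowest weights, whose difference is not a root.) For $n=8$ the quadratic relations form one nontrivial irreducible module. When $n$ is even, $V_n$ is odd. Dual bases for the Killing form then give a nonzero $\e_n$-invariant
\begin{equation}\label{z}
z_n=\sum_a[v_a,v^a]\in\B_{2\omega_n}\qquad(n=4,6,8).
\end{equation}

\subsection{General classes}

Let $\s_D$ be the root subalgebra of all the roots of $\e_8$ orthogonal to $D$. It contains $\s$ for every surface with $D\in\Pic X$, so the next lemma treats all singularities at once.

\begin{lemma}\label{general}
Let $D=\sum c_i\omega_i$ with $c_i\ge0$, at least two of them nonzero. Then $\B_D$ contains a nonzero $\s_D$-invariant.
\end{lemma}

\begin{proof}
Let $I=\{i:c_i\ne0\}$ and $m=\min I$. The simple roots of $\s_D$ are the $\alpha_i$ with $i\notin I$, $i\le7$. For $i\in I$, the space $\B_{\omega_i}$ contains a nonzero $\s_D$-invariant in two cases. If $i\le2$, this follows from Lemma \ref{low}(a). If $i\ge3$ and $i>m$, it follows from Lemma \ref{low}(b), because $\s_D\cap\e_i$ has rank less than $i$.

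Once we have an invariant in a class that involves two different $\omega_i$, Lemma \ref{bracket} lets us add these fundamental classes one at a time. This settles the case $m\le2$. If $m\ge3$, it reduces the problem to
\[
D=b\,\omega_m+\omega_n,\qquad 3\le m<n\le8,\quad b\ge1,
\]
for which $\s_D=\e_m\oplus\mathfrak{sl}_{n-m}\oplus\mathfrak{sl}_{8-n}$.

Put $F=\omega_m-\omega_n=E_{m+1}+\dots+E_n$. Let $\kk=\e_m$, or its factor $\mathfrak{sl}_3$ if $m=3$, and let $\theta$ be the highest root of $\kk$. Let $V\subset V_m$ and $V'\subset V_n$ be the copies of the adjoint module of $\kk$. Their lowest weight vectors $x,x'$ have the classes $\omega_m-\theta$ and $\omega_n-\theta$, of genus zero. The other factors of $\s_D$ therefore act trivially on $V$ and $V'$.

{\it Case $b\ge2$.} Let $y\in\B_{\omega_n}$ be a nonzero invariant. The class $F-\theta$ meets $E_n$ negatively and differs from it, so it is not a root. Hence $[x^*,y]=0$, and $V\oplus\CC y$ generates a free Lie superalgebra. Its part that is linear in $y$ and of degree $b$ in $V$ is $V^{\otimes b}$. This contains an invariant, namely a product of Killing forms and structure constants.

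{\it Case $b=1$, $n-m\ge2$.} Now $F$ is not a root, so $[x^*,x']=0$. Lemma \ref{free} gives $[V,V']\cong V\otimes V'$, which contains an invariant.

{\it Case $b=1$, $n-m=1$.} Let $e\in\B_{E_n}$ be a unit vector. Both $e$ and $e^*$ are $\s_D$-invariant. If $m$ is even, then $[e,z_m]=0$ by Lemma \ref{down}(a). So $[e,[e^*,z_m]]=(E_n,2\omega_m)z_m\ne0$, and $[e^*,z_m]$ is a nonzero invariant of class $D$.

If $n$ is even, we take $[e,z_n]$, which also has class $D$. If it vanished, $z_n$ would commute with all the generators listed for $L_n$ in Lemma \ref{down}(b). It would then commute with $\B_H$, contrary to Lemma \ref{bracket}.
\end{proof}

\subsection{End of the proof}

The multiples of $\omega_0$ and $\omega_1$ are covered by Lemmas \ref{down} and \ref{low}. For the other fundamental classes we prove the following in the appendix.

\begin{lemma}\label{rays}
Let $n\ge2$, let $\s\subset\s_{\omega_n}$ be a root subalgebra, and let $a\ge1$. Then $\B_{a\omega_n}^{\,\s}\ne0$, except in two situations. If $n=2$ and $\alpha_1$ is a root of $\s$, it vanishes exactly for $a=2$. If $n\ge3$ and $\s\cap\e_n$ has rank $n$, it vanishes for $a=1$ and for at most finitely many other $a$.
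\end{lemma}

We can now prove Theorem \ref{main}. Let $B_+$ be the positive part of $B(X)$. Choose an orthonormal basis of root vectors $x_j$ for the orthogonal complement of $[B_+,B_+]$ in $B_+$. By Lemma \ref{pos} they generate $B_+$.

We claim that $[x_i^*,x_j]=0$ for $i\ne j$. If its class is positive, it lies in $B_+$ and is orthogonal to $B_+$ by (\ref{adj}), so it vanishes. If its class is negative, we apply $*$ first. If its class is zero, it is proportional to $\langle x_j,x_i\rangle=0$. Lemma \ref{free}(a) now gives (i). Part (ii) follows from Lemmas \ref{curves}, \ref{down} and \ref{low}.

For (iii), let $D\in\Cv\cap\Pic X$, and choose the identification of $\Pic Y$ with $L$ so that $D=E_8$ or $D=\sum c_i\omega_i$. By the preceding lemmas, $D$ can fail to be a root only if it is
\begin{itemize}
\item $a\omega_0$ with $a\ge3$;
\item $2\omega_2$, with $\alpha_1$ a root of $\s$;
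\item one of finitely many $a\omega_n$, with $n\ge3$ and $\rk(\s\cap\e_n)=n$.
\end{itemize}
In each case $D^\perp$ is spanned over $\mathbb Q$ by $(-2)$-curves and by the exceptional classes orthogonal to $D$, of which there are $8$, $7$ and $8-n$ respectively. Contract on $Y$ the $(-1)$-curves orthogonal to $D$, one after another, and then the $(-2)$-curves. This gives a Du Val del Pezzo surface $X'$ of Picard number one, and the contraction factors through $X$. The class $-K_{X'}$ pulls back to $3\omega_0$, $2\omega_2$ or $\omega_n$. So $X'$ is the plane, the quadric cone or a surface of degree $9-n\le6$.

Conversely, if $X\to X'$ is a birational morphism, the $(-2)$-curves of $\tilde X'$ survive on $\tilde X$. A class that is not a root for $X'$ is therefore not a root for $X$. This applies to $kH$ for $k\ge3$, and by (ii) to $-K_{X'}$ when $X'$ has Picard number one. The theorem is proved.

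\section{Real forms}

\subsection{The parity condition}

Let $X$ now have a real structure. It induces an involution $\sigma$ of $\Pic\tilde X$ that fixes the canonical class and permutes the $(-2)$-curves. We extend $\sigma$ to $L$ by the identity on the additional exceptional classes, so that $\sigma\in W$. No real point is needed for this.

By a {\it lift} of $\sigma$ we mean an antilinear involution of $B(X)$ that is the restriction of an antilinear automorphism of $\B$ taking each $\B_D$ to $\B_{\sigma D}$. Its fixed points are a real form of $B(X)$. Put
\[
\Delta_0=\{\gamma\in\Pic X:\ \gamma^2=-2,\ \sigma\gamma=-\gamma\},
\]
and let $\Delta_0^+$ contain one root from each pair $\pm\gamma$.

We call a lift a {\it Satake lift} if the real form of the $\mathfrak{sl}_2$ of every $\gamma\in\Delta_0$ is $\mathfrak{su}_2$. This means that the Cartan subalgebra is maximally noncompact, so that $\sigma$ is the involution encoded by the Satake diagram, with black roots $\Delta_0$. These are the lifts required for the Iwasawa decomposition and the field equations in \cite{real}.

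\begin{theorem}\label{realform}
Every real structure on $X$ has a lift. It has a Satake lift if and only if
\begin{equation}\label{parity}
\sum_{\gamma\in\Delta_0^+}\gamma.D\ \text{ is even for every }D\in\Pic X\text{ with }D-\sigma D\in\ZZ\Delta_0 .
\end{equation}
\end{theorem}

Condition (\ref{parity}) is an analogue, on the whole Picard lattice, of the integrality condition on the white nodes of a Satake diagram \cite{ara,kolb}. It involves neither the simple roots of $B(X)$ nor the action of $\sigma$ on the $(-2)$-curves.

\subsection{Proof of the criterion}

Let $\Phi$ be the set of roots of $\e_8$ with $\sigma\gamma=-\gamma$. An involution in a Weyl group is conjugate to the longest element of a standard parabolic subgroup, acting as $-1$ on the roots of that subgroup \cite{ric}. We may thus assume that $\Phi$ is spanned by some of the $\alpha_i$ and that $\sigma$ is its longest element.

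Let $w$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the principal $SL_2$ of $\Phi$. It induces $\sigma$ and sends $e_i$ to $-f_i$ for $\alpha_i\in\Phi$. Its square acts on $\B_D$ by
\[
\epsilon(D)=(-1)^{\sum_{\gamma\in\Phi^+}\gamma.D}.
\]
Let $u$ be the product of $w$ with the conjugation that fixes the Chevalley generators. The two commute, so $u^2=\epsilon$. The map $u$ preserves $\s$ and $B(X)$, and it sends $x$ to $-x^*$ on the root spaces of $\Phi$.

Any other antilinear automorphism inducing $\sigma$ differs from $u$ by a rescaling of the Chevalley generators. So it is $tu$, where $t:L\to\CC^*$ is a character acting on $\B_D$ by $t(D)$. It defines a lift when
\begin{equation}\label{square}
t(D)\,\overline{t(\sigma D)}=\epsilon(D)
\end{equation}
for all roots $D$ of $B(X)$. It defines a Satake lift when in addition $t>0$ on $\Delta_0$.

An invariant class is orthogonal to $\Phi$, so $\epsilon=1$ on it. The rule $t(D-\sigma D)=\epsilon(D)$ therefore defines a character of $(1-\sigma)L$. Any extension to a unitary character of $L$ solves (\ref{square}). This proves that a lift exists.

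Next let $P$ be the set of $D\in\Pic X$ with $D-\sigma D\in\ZZ\Delta_0$. We claim that (\ref{parity}) says that $\epsilon=1$ on $P$. The system $\Delta_0$ is the intersection of $\Phi$ with a subspace, so we may choose $\Phi^+$ such that $\Delta_0$ is spanned by simple roots. This choice does not affect parities. The sum of the roots in $\Phi^+\setminus\Delta_0$ is then invariant under the reflections of $\Delta_0$, so it is orthogonal to $\Delta_0$. Since $\gamma.D=\frac12\gamma.(D-\sigma D)$ for $\gamma\in\Phi$, this sum is orthogonal to $P$. The claim follows.

If $\epsilon=1$ on $P$, the rule
\[
t(D-\sigma D+\delta)=\epsilon(D)\qquad(D\in\Pic X,\ \delta\in\ZZ\Delta_0)
\]
is well defined. Any unitary extension to $L$ gives a Satake lift.

Conversely, suppose that a Satake lift exists. We may assume $\Delta_0\ne\emptyset$, so that $\rk\Pic X\ge2$. By Theorem \ref{main} every ample class is then a root. These classes span $\Pic X$, so (\ref{square}) holds on all of $\Pic X$. For $D\in P$ its left side is $|t(\sigma D)|^2\,t(D-\sigma D)>0$. Hence $\epsilon(D)=1$, and the theorem is proved.

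\subsection{Comparison with normality}

The condition imposed in \cite{real} is normality: $D-\sigma D$ must not be a root when $D$ is a bosonic root. It follows from (\ref{parity}). Indeed, if $D-\sigma D$ is a root, it lies in $\Delta_0$, and we may choose $\Delta_0^+$ so that it is simple. The sum in (\ref{parity}) is then $-1$.

The converse is false. Take the smooth real surface of degree one whose anti-invariant roots form the system $E_7$ \cite{wall}, orthogonal to a root $\theta$. If $v$ is the component of $D$ in $K^\perp$, then $D-\sigma D=2v-(v,\theta)\theta$. Its norm $4(v,v)-2(v,\theta)^2$ is never $2$, because $(v,v)$ is even. So $\sigma$ is normal.

Now take for $D$ a root of $\e_8$ with $(D,\theta)=1$. Then $D-\sigma D\in\theta^\perp\cap K^\perp=\ZZ\Delta_0$. Exactly $27$ roots of $\Delta_0^+$ are not orthogonal to $D$, each with product $\pm1$. The sum in (\ref{parity}) is odd, and this surface has no Satake lift.

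\section{The Magic triangle and square}

\subsection{Field content}

The spacetime dimension attached to $X$ is $K_X^2+2$, and the propagating forms and their duals have degree at most $K_X^2$. The Hodge index theorem gives $D^2\le|D|^2/K_X^2$. So a root with $0<|D|\le K_X^2$ either has genus zero or equals $-K_X$.

Conversely, on a smooth del Pezzo surface every class of genus zero in this range is that of a smooth rational curve \cite[section 3]{king}. Since $\Pic\tilde X$ is also the lattice of a smooth del Pezzo surface, all such classes lie in $\Cv$.

Up to degree $K_X^2$, Theorem \ref{main} therefore gives each rational class of $\Pic X$ once, and $-K_X$ once for each Cartan generator of the U-duality algebra. This is the spectrum postulated in \cite{pbl,real}, now derived for every $X$. In higher degrees $B(X)$ may have more simple roots than the diagrams of \cite{real} display.

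\subsection{Real structures and roots}

The surfaces of \cite{real} satisfy (\ref{parity}). Going down a column blows up a real point, which adds an invariant exceptional class. This changes neither $\Delta_0$ nor the condition. It is therefore enough to consider degree one, where $\Pic X=\ZZ K\oplus M$ and $M$ is the lattice of classes of degree zero.

In the column $\N=1$ the set $\Delta_0$ is empty. In every other column $M$ is the root lattice of the semisimple U-duality algebra, and $\sigma$ is by construction the Satake involution of its real form. The conjugation of that real form is the restriction of $tu$ for a character $t$ of $M$, which satisfies (\ref{square}) on $M$ and is positive on $\Delta_0$. Put $t(K)=1$ and extend $t$ to $L$. Since $\epsilon(K)=1$, we obtain a Satake lift that extends the given real form to all degrees.

These surfaces have at most one singular point, of type $A_k$ with $k\le7$. The third exception of Theorem \ref{main} can then occur only if the lattice $A_k$ has finite index in the root lattice of $\e_k$, with $k\ge3$. Comparing determinants, $(k+1)/(9-k)$ must be the square of an integer. This leaves $k=4$ and $k=7$, which are the columns $\N=3$ and $\N=0$. For the other columns, and for the Magic square of \cite{real}, the root system is thus determined completely.

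The appendix of \cite{real} notes that for $\N=2$ a linear relation between simple roots has to be imposed by hand. In $B(X)$ such relations hold automatically. In three dimensions, for instance, the part of degree one is the adjoint module of $\mathfrak{sl}_3\oplus\mathfrak{sl}_2$. Its lowest weights are the odd simple roots $\beta_i=-K-\theta_i$, where $\theta_1,\theta_2$ are the two highest roots. The relation of \cite{real} is the identity $\beta_1+\theta_1=\beta_2+\theta_2$.

\section{Conclusion}

The superalgebra of a del Pezzo surface records its irreducible curves of every genus. The rational curves that correspond to branes are the part of this statement that is visible in low degree. A single construction covers all Du Val singularities and all real structures, and the existence of a Satake form can be read from the intersection form.

Some questions remain. On surfaces of Picard number one and degree at most six, we have shown that only finitely many multiples of $-K$ are missing, but we have not listed them. We have no geometric interpretation of the multiplicities in genus two and above. The non-simply laced duality algebras and the role of supersymmetry, both raised in \cite{real}, are not treated here.

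\section{Appendix}

We prove Lemma \ref{rays}.

\medskip\noindent{\it The case $n=2$.} The space $\B_{a\omega_2}$ is the part of bidegree $(a,a)$ of the free Lie algebra on two generators, which is nonzero. The generators form a doublet of the $\mathfrak{sl}_2$ of $\alpha_1$, and the rest of $\s_{\omega_2}$ acts trivially on them. This settles the case where $\alpha_1$ is not a root of $\s$.

Otherwise the number of invariants is the dimension in bidegree $(a,a)$ minus that in bidegree $(a+1,a-1)$. For $a=1,2,3$, Witt's formula gives $1-0$, $1-1$ and $3-2$. By Lemma \ref{bracket}, repeated brackets of the invariant for $a=1$ with the one for $a=3$ give all $a\ge4$.

\medskip
For $n\ge3$ the roots $E_i-E_j$ with $i,j>n$ act trivially, so we may assume $\s\subset\e_n$.

\medskip\noindent{\it The case $\rk\s<n$.} Identify $V_n$ with $\e_n$. Choose an invariant $y\ne0$ in $\B_{\omega_n}$ on which all roots take real values. It is enough to find a nonzero invariant $z\in\B_{2\omega_n}$ that is not a multiple of $[y,y]$. Indeed, Lemma \ref{bracket} then shows by induction that $(\operatorname{ad}y)^kz\ne0$ for all $k\ge0$.

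If $n$ is odd, then $[y,y]=0$, and we take
\[
z=\sum_{\gamma(y)>0}[v_\gamma,v_{-\gamma}],
\]
where $v_{\pm\gamma}\in V_n$ are root vectors dual for the Killing form. It is invariant under the centralizer of $y$, which contains $\s$. It is nonzero because $V_n$ generates a free Lie algebra.

If $n$ is even, we take the vector $z_n$ of (\ref{z}). By Lemma \ref{free}, an orthonormal basis of $\B_{\omega_n}$ generates a free Lie superalgebra, so the bracket is injective on the symmetric square of $\B_{\omega_n}$. Hence $[y,y]$ is not fixed by the Weyl group of $\e_n$, whereas $z_n$ is.

\medskip\noindent{\it The case $\rk\s=n$.} There is no invariant for $a=1$, by Lemma \ref{low}(b). We show that there are $\e_n$-invariants for all large $a$.

Let $V$ be a nontrivial irreducible module of a compact simple adjoint group $G$, with real character $\chi$ and dimension $N$. We allow $V$ to be even or odd. By Witt's formula, the number of invariants of degree $a$ in the free Lie superalgebra on $V$ is
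\[
\frac1a\sum_{l\mid a}\pm\mu(l)\int_G\chi(g^l)^{a/l}\,dg ,
\]
with the plus sign for $l=1$. Away from the identity $|\chi|<N$, and at the identity $\chi$ has a nondegenerate maximum. By Laplace's method the integral for $l=1$ is asymptotic to a positive constant times $N^aa^{-\dim G/2}$. The other terms of the sum add up to at most $aN^{a/2}$ in absolute value. So invariants exist for all large $a$.

For $n\le7$ we apply this to an irreducible summand of $V_n$, which generates a free Lie superalgebra.

For $n=8$ we apply it to each of the $\e_8$-modules generated by $\B_{\omega_1}$ and $\B_{\omega_0}$. These two spaces consist of lowest weight vectors, because subtracting an $\alpha_i$ with $i\le7$ gives negative genus. Each module generates a free Lie superalgebra by Lemma \ref{free}. We obtain invariants in the classes $2a\omega_8$ and $3b\omega_8$ for all large $a$ and $b$. When $a>3b$, Lemma \ref{bracket} gives one in the class $(2a+3b)\omega_8$. Taking two consecutive values of $b$ covers all large multiples of $\omega_8$.

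\end{document}
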